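# Brownian Motion of a Massive Particle in a Crystal with Line Defects: From Cauchy Flights to Normal Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-scale behavior of the Kramers equation in a periodic space whose curvature and torsion consist of a smooth part and of defect lines with screw Burgers vectors $\mathbf b_j$ and cone angles $\Theta_j$. Detailed balance is not assumed. Apart from a drift, the displacement follows a Lévy law with exponent $D\sum_j n_j\,\mathbf k\cdot\mathbf b_j\tanh(\Lambda\,\mathbf k\cdot\mathbf b_j/\Theta_j)$. Here $n_j$ are line densities, and $\Lambda$ is the logarithm of the inverse of the inertial length or of the core radius, whichever length is larger. The error is proved to be of ordinary diffusive size, uniformly in time and for all small masses and core radii. For ideal lines it follows that the overdamped equation gives the correct long-time law if and only if $t\ll\ln(1/m)$. At later times its Cauchy flights give way to normal diffusion, with a diffusion tensor growing like $\ln(1/m)$.

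---

**1**. In euclidean space, a particle of mass $m$ coupled to a heat bath obeys the Langevin equation

$$
m\ddot x^i+\gamma\dot x^i-f^i=\eta^i,\qquad \langle\eta^i_t\eta^j_{t'}\rangle=2\gamma k_BT\,\delta^{ij}\delta(t-t').\tag{1}
$$

It contains the diffusion constant $D=k_BT/\gamma$ and the inertial length $\ell=\sqrt{mk_BT}/\gamma$. We keep $\gamma$ and $T$ fixed. Lengths are measured in a unit $R$, to be chosen in Sec. 2, and times in the unit $R^2/D$. Then $u=\ell\dot x$ is the velocity in thermal units, and $\eta\,dt/\gamma=\sqrt2\,dW$ with a standard Wiener process $W$. We write $[u]=(1+u^2)^{1/2}$. The positive constants $c,C$, and those implied by $O(\cdot)$, never depend on the mass, the time, the core radius $a$ or the wave vector $\mathbf k$ introduced below.

Consider first the force-free motion in a plane. With $w=\ell u$ and $y=x+w$, Eq. (1) becomes

$$
dx=\ell^{-2}w\,dt,\qquad dy=\sqrt2\,dW .\tag{2}
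$$

After a time $s$ the pair $(x_s,u_s)$ is Gaussian [1]. In terms of $\lambda=1-e^{-s/\ell^2}$ its mean is $(x+\lambda w,(1-\lambda)u)$, and each Cartesian component has

$$
\sigma^2\equiv{\rm Var}\,x_s=2\ell^2\sum_{n\ge3}\frac{\lambda^n}{n}\le 2s,\qquad {\rm Var}\,u_s=\lambda(2-\lambda),\qquad {\rm Cov}(x_s,u_s)=\ell\lambda^2 .\tag{3}
$$

A path starting at $x\neq0$ almost surely misses the origin. Indeed, a differentiable path through the origin spends a time at least of order $\varepsilon$ in the disk $|x|<\varepsilon$. The mean time spent there during a compact interval of positive times is only of order $\varepsilon^2$.

We shall need the winding about the origin. In polar coordinates $r,\phi$ one has $d\phi=A\cdot dx$, where $A=(-x^2,x^1)/r^2$. To allow for a core, fix a smooth radial probability density $\Omega$ supported in the unit disk, and let $\omega(r)$ be its mass within the radius $r$. Put $A_a=\omega(r/a)A$, with $\omega\equiv1$ for an ideal core, $a=0$. By Stokes' theorem, convolving $A$ with a radial probability distribution multiplies it by the mass within the radius $r$. Hence $A_a$ is $A$ convolved with $a^{-2}\Omega(x/a)$. Its further convolution $A_{a,\sigma}$ with a Gaussian of variance $\sigma^2$ is $A$ times a radial factor between 0 and 1.

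These fields have no divergence. A Gaussian integration by parts therefore gives

$$
\langle\dot x_s\cdot A_a(x_s)\rangle=\ell^{-2}(1-\lambda)\,w\cdot A_{a,\sigma}(x+\lambda w).
$$

Since $d\lambda=\ell^{-2}(1-\lambda)ds$, the integral of this mean rate over all future times is

$$
G(x,w)=\int_0^1d\lambda\;w\cdot A_{a,\sigma(\lambda)}(x+\lambda w).\tag{4}
$$

The function $G$ is rotation invariant, and smooth for $x\ne0$. By construction, the generator of (2) maps it to $-\dot x\cdot A_a$. Itô's formula then yields the exact relation

$$
\omega\,d\phi+dG=\sqrt2\;\partial_wG\cdot dW .\tag{5}
$$

The integrand in (4) has a fixed sign, and a straight segment subtends an angle of at most $\pi$. Thus

$$
|G|\le\pi,\qquad\text{and}\qquad |G|\le C\ell|u|\quad\text{for } r\ge1 .\tag{6}
$$

The second bound follows from (4) if $|w|\le1/2$, and from the first bound otherwise.

Now put

$$
\delta=\max(\ell,a),\qquad\Lambda=\ln(1/\delta),
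$$

and assume $\delta<1/4$. We compare $\partial_wG$ with the field $A(y)$ cut off at $|y|=\delta$. The Fourier transform of $\partial_wG$ with respect to $x$ is

$$
\hat\Omega(aK)\int_0^1d\lambda\,\big[\hat A+i\lambda K\,(w\cdot\hat A)\big]e^{i\lambda K\cdot w-K^2\sigma^2/2},\qquad|\hat A|=\frac{2\pi}{|K|}.\tag{7}
$$

That of $A(y)1_{|y|>\delta}$ is $\hat A\,J_0(|K|\delta)e^{iK\cdot w}$. For $|K|\delta<1$ both transforms differ from $\hat A$ by at most $C\delta[u]$, because $\int_0^1\sigma^2d\lambda=2\ell^2/3$.

For $|K|\delta>1$ we use $\sigma^2\ge2\ell^2\lambda^3/3$, which gives

$$
\int_0^1\lambda^n e^{-K^2\sigma^2/2}d\lambda\le C(1+|K|\ell)^{-2(n+1)/3},\qquad n=0,1.
$$

Together with $|\hat\Omega(aK)|\le C/(1+a|K|)$ and $|J_0(z)|\le Cz^{-1/2}$, this bounds both transforms by $C[u]\,|K|^{-1}(|K|\delta)^{-1/3}$. Parseval's formula, and $|A(y)|\le1$ for $|y|\ge1$, now give

$$
\int_{r<4}d^2x\,\big|\partial_wG-A^*(y)\big|^2\le C[u]^2,\qquad A^*(y)\equiv A(y)\,1_{\delta<|y|<1}.\tag{8}
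$$

In this sense the massive particle winds like the massless point $y$ about a core of radius $\delta$.

**2**. Kleinert and Shabanov [2] transferred Eq. (1), by a nonholonomic mapping $dx^i=e^i{}_\mu dq^\mu$, to a space with a metric $g_{\mu\nu}$ and a metric-compatible connection $\Gamma_{\sigma\nu}{}^\mu$. They obtained

$$
m\big(\ddot q^\mu+\Gamma_{\sigma\nu}{}^\mu\dot q^\sigma\dot q^\nu\big)+\gamma\dot q^\mu-f^\mu=e_i{}^\mu\eta^i\tag{9}
$$

and the associated Kramers equation. Omitting the mass, they found for the scalar density $\mathcal P$

$$
\partial_t\mathcal P=\frac{D}{\sqrt g}\,\partial_\mu\Big[\sqrt g\,g^{\mu\nu}\Big(\partial_\nu+2S_\nu-\frac{f_\nu}{k_BT}\Big)\mathcal P\Big],\tag{10}
$$

where $S_\nu$ is the contracted torsion tensor. We have written their result with the noise normalized as in (1).

For smooth compact Riemannian spaces and bounded times, the limit of small mass has been established by Birrell, Hottovy, Volpe and Wehr [3]. In a crystal, however, curvature and torsion are concentrated on lines, and transport is a matter of long times. It is then tied to the winding of the path about the lines [4,5]. For massless particles, windings about ideal points and lines obey Cauchy laws [6,7], while windings about reflecting obstacles of fixed size in a compact space are Gaussian [8]. For smooth Gaussian paths, such as those of a massive particle in a harmonic well, the winding variance is finite [9]. Our aim is a single law, derived from (9), which shows how mass, core radius and time decide between these behaviors. It will be given by Eqs. (32) and (33).

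We take $g$, $\Gamma$ and $f$ periodic in $\mathbf q\in\mathbb R^3$ and smooth away from the defect lines. Modulo the periods there are finitely many lines, labeled by $j$. They are surrounded by disjoint tubes $r<7R$ with cylindrical coordinates $r,\phi,z$, the angle $\phi$ having the period $\Theta_j>0$. Inside a tube $f=0$, and $g$ and $\Gamma$ are those of the mapping

$$
dx^1+i\,dx^2=d(re^{i\phi}),\qquad dx^3=dz-\frac{b_j}{\Theta_j}\,\omega(r/a)\,d\phi .\tag{11}
$$

This is a screw dislocation of strength $b_j$ and core radius $a$, combined with a wedge disclination of Frank angle $2\pi-\Theta_j$. When the line is followed once around the periodic cell, $z$ increases by $L_j$ and the tube is translated by a period $\mathbf d_j$. We define the Burgers vector by $\mathbf b_j=b_j\mathbf d_j/L_j$.

The lines need not be parallel. Outside the tubes the curvature, the torsion and the force are arbitrary, and independent of $a$. In general, therefore, the steady state carries currents and is not known explicitly.

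With $u=\ell\dot q$ and $F=f/\gamma$, the generator of (9), which is the adjoint of the Kramers operator, reads

$$
\mathcal L=\ell^{-1}(u\cdot\nabla+F\cdot\partial_u)+\ell^{-2}(\partial_u^2-u\cdot\partial_u).\tag{12}
$$

Here $\nabla$ is the covariant derivative of $\Gamma$, with $u$ transported in parallel. Let $P_t$ be the corresponding transition operator. Since $\nabla$ preserves $|u|$, we have $\mathcal L[u]^p\le\ell^{-2}(C_p-[u]^p)$ for $p\ge2$, so that

$$
P_t[u]^p\le e^{-t/\ell^2}[u]^p+C_p .\tag{13}
$$

For a covector $\beta$ and a tensor $\Sigma$, bounded together with their covariant derivatives, direct calculation gives

$$
\beta\cdot dq+d(\ell\,u\cdot\beta)=\big(u^\mu u^\nu\nabla_\mu\beta_\nu+F\cdot\beta\big)dt+\sqrt2\,\beta\cdot dW,\tag{14}
$$

$$
\mathcal L\big(\tfrac12\ell^2u^\mu u^\nu\Sigma_{\mu\nu}\big)=\Sigma^\mu{}_\mu-u^\mu u^\nu\Sigma_{\mu\nu}+O(\ell[u]^3).\tag{15}
$$

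If $h(q)$ has three bounded covariant derivatives, these combine into a perturbed test function of the usual kind [10]:

$$
h^\ell=h+\ell\,u\cdot\nabla h+\tfrac12\ell^2u^\mu u^\nu\nabla_\mu\nabla_\nu h,\qquad\mathcal Lh^\ell=\mathcal L_0h+O(\ell[u]^3).\tag{16}
$$

The operator $\mathcal L_0=g^{\mu\nu}\nabla_\mu\nabla_\nu+F\cdot\nabla$ is the generator belonging to (10).

Inside a tube, with $\phi$ continued along the path, $x=(x^1,x^2)$ performs exactly the planar motion (2), where now $w=\ell u_\perp$. Hence the axes are never reached and need no boundary condition. Rotation-invariant functions of $(x,w)$, such as $G$ and $|y|$, are single-valued for every cone angle. We shall use two smooth cutoffs in each tube: $\chi(r)$ decreases from 1 to 0 between $r=3$ and $r=4$, and $\chi_1(r)$ does so between $r=5$ and $r=6$.

**3**. We first show that the motion modulo the periods relaxes at a rate independent of $m$ and $a$. For this we use Harris' theorem in the following form [11]. Let a Markov kernel $\mathcal T$ satisfy $\mathcal Tv\le v/2+C_0$ for a function $v\ge1$. Suppose that the distributions $\mathcal T(\xi,\cdot)$ and $\mathcal T(\xi',\cdot)$ have a common part of mass at least $c_0>0$ whenever $v(\xi),v(\xi')\le8C_0$. Then $\mathcal T$ has a unique invariant distribution, and $|\mathcal T^nh-\langle h\rangle|\le Ce^{-cn}v$ for $|h|\le v$. The constants depend only on $C_0$ and $c_0$.

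We take $v=[u]^4$ and $\mathcal T=\mathcal K^2$, where $\mathcal K=\int_0^\infty e^{-s}P_s\,ds$. The first hypothesis follows from (13). To check the second, choose a small ball $B_0$ in the region $1/2<r<1$ of any tube. There the mapping (11) is integrable, and the motion is free and euclidean. A free path obeys

$$
|x_s-x_0|\le\ell|u_0|+\sqrt2\max_{s'\le s}|W_{s'}|.
$$

We can therefore fix a time $s_0$ such that a path starting near the center with small $\ell|u_0|$ leaves $B_0$ before $s_0$ with probability below $1/8$.

By (3), the covariance of the free pair $(x_{s_0},u_{s_0})$ tends to ${\rm diag}(2s_0,1)$ as $\ell\to0$. Let $B$ be a concentric ball whose radius is a small multiple of $\sqrt{s_0}$. For any fixed $u_*$ and small enough $\ell$, two free Gaussians started in $B\times\{|u|\le u_*\}$ then have a common part of mass at least $3/4$. The true distributions at time $s_0$ have one of mass at least $1/2$.

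It remains to reach $B$ from everywhere. There is a smooth periodic function $\psi$ which equals $r^2$ for $r\le1/3$ in every tube and has no further critical points outside $B$. To obtain it, extend $r^2$ to a function with finitely many further critical points. Then move these into $B$ by a compactly supported diffeomorphism of the connected exterior of the cylinders $r\le1/3$, as in Ref. [12]. For $h=e^{\vartheta\psi}$ we have

$$
\mathcal L_0h=\big(\vartheta^2|\nabla\psi|^2+\vartheta\mathcal L_0\psi\big)h,
$$

and $\mathcal L_0\psi=4$ for $r\le1/3$. For a large fixed $\vartheta$ this gives $(1-\mathcal L_0)h\le C\,1_B$. Inserting (16) and (13) in the identity $h^\ell=\mathcal K(1-\mathcal L)h^\ell$, we find

$$
\mathcal K1_B\ge c_1-C\ell[u]^3,\qquad c_1>0.\tag{17}
$$

By (13) and Chebyshev's inequality, $u_*$ can now be fixed so that, for small $\ell$, one step of $\mathcal K$ leads from any point with $v\le8C_0$ into $B\times\{|u|\le u_*\}$ with probability at least $c_1/2$. Since $\mathcal K\ge e^{-s_0}P_{s_0}\mathcal K$, the second hypothesis holds with $c_0=c_1^2e^{-s_0}/8$.

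As $P_t$ commutes with $\mathcal K$, the invariant distribution of $\mathcal K^2$ is the unique steady state of (9) in the periodic cell. From now on the motion starts in this state, and $\delta$ is below a small constant $\delta_0$. By (13), $\langle[u]^p\rangle\le C_p$. We define the density at line $j$ as a probability per unit cross section,

$$
n_j=\frac{{\rm Prob}(r<R\ \text{in tube } j)}{\Theta_jR^2/2},\qquad c\le n_j\le C.\tag{18}
$$

The lower bound follows by averaging (17), with $B$ placed in tube $j$.

For any periodic phase-space function with $|h|\le[u]^4$, the series $\Phi=\sum_{n\ge1}\mathcal K^n(h-\langle h\rangle)$ converges and satisfies $\Phi=\mathcal K(\Phi+h-\langle h\rangle)$. Along the path this means that

$$
d\Phi=-(h-\langle h\rangle)\,dt+dM,\qquad|\Phi|\le C[u]^4,\qquad\langle M_t^2\rangle\le Ct,\tag{19}
$$

with a martingale $M$. The last bound holds because $M$ has stationary orthogonal increments, while $\langle M_1^2\rangle\le C$ by the first two relations. In particular, $\int_0^th\,ds$ has a variance of at most $C(1+t)$.

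**4**. To make use of (8), we must know that the steady state does not pile up near the lines. Let $h(x,u_\perp)\ge0$ be smooth and rotation invariant, with compact support in $r<4$. Let $h_s$ be its mean after a time $s$ of the planar motion (2), regarded as a function of the initial point.

The function $\kappa=\chi_1+w\cdot\nabla\chi_1$ satisfies $\mathcal L\kappa=u^\mu u^\nu\nabla_\mu\nabla_\nu\chi_1$. Integrating the stationarity condition $\langle\mathcal L(\kappa h_s)\rangle=0$ over $0<s<1$ gives

$$
\langle h\rangle=\langle\kappa h_1\rangle+\int_0^1ds\,\big\langle h_s\,\mathcal L\kappa+2\nabla\chi_1\cdot\partial_wh_s\big\rangle .\tag{20}
$$

Write the planar propagator from $(x_0,u_0)$ to $(x,u_\perp)$ as $\Pi_s=(2\pi)^{-2}\Delta^{-1}e^{-Q/2}$. Here $Q$ is the Gaussian quadratic form, and $\Delta$ is the determinant of the covariances (3). For $s\le1$,

$$
\Delta=2\big(1-e^{-2s/\ell^2}\big)\Big(s-2\ell^2\tanh\frac{s}{2\ell^2}\Big)\ge cs^4 .
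$$

The covariances are bounded, so the smallest eigenvalue of their matrix is also at least $cs^4$. The derivative of the mean with respect to $w_0$ is $(\lambda,\ell^{-1}e^{-s/\ell^2})$, whose length is at most $2s^{-1/2}$. Consequently

$$
\Pi_s+|\partial_{w_0}\Pi_s|\le Cs^{-7}e^{-Q/4}.
$$

In the integral in (20) one has $|x_0|\ge5$ and $|x|\le4$. Since $\ell\lambda\le\sqrt s$ and $\sigma^2\le2s$, this implies

$$
1\le|x-x_0|\le\sqrt s\,\big(|u_0|+\sqrt{2Q}\big).
$$

In addition, $|u_\perp|\le|u_0|+\sqrt Q$. Thus $s^{-7}e^{-Q/4}\le C_p[u_0]^{p+14}[u_\perp]^{-p}$ for every $p\ge0$. The same bound holds in the first term of (20), where $s=1$. All moments of $u_0$ are bounded, and we conclude that

$$
\langle h\rangle\le C_p\int d^2x\,d^2u_\perp\,[u_\perp]^{-p}\,h(x,u_\perp).\tag{21}
$$

This is an inequality between measures. It therefore extends to all measurable rotation-invariant $h\ge0$ which vanish for $r\ge4$.

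**5**. We can now separate the singular part of the displacement. In tube $j$, the vector $\mathbf q-z\mathbf d_j/L_j$ is bounded and periodic in $z$. We multiply it by $\chi_1$, continue it periodically, and subtract it from $\mathbf q$, for every $j$. The resulting function $\tilde{\mathbf q}$ differs from $\mathbf q$ by a bounded amount, and $d\tilde{\mathbf q}=\mathbf d_j\,dz/L_j$ for $r\le5$. Define $\boldsymbol\beta$ by

$$
d\tilde{\mathbf q}=\boldsymbol\beta_\mu dq^\mu+\sum_j\frac{\mathbf b_j}{\Theta_j}\,\chi\,\omega\,d\phi ,\tag{22}
$$

the $j$-th term being supported in tube $j$. For $r\le3$, Eq. (11) shows that $\boldsymbol\beta_\mu dq^\mu=\mathbf d_j\,dx^3/L_j$, which is covariantly constant. Elsewhere $\boldsymbol\beta$ is smooth and independent of $a$. Hence (14) applies to it with uniform bounds.

For the remaining terms, Eq. (5) gives

$$
\chi\,\omega\,d\phi+d(\chi G)=\ell^{-1}G\,u\cdot\nabla\chi\;dt+\sqrt2\,\chi\,\partial_wG\cdot dW .\tag{23}
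$$

The coefficients of $dt$ in (14) and (23) add up to

$$
\mathbf h=u^\mu u^\nu\nabla_\mu\boldsymbol\beta_\nu+F^\mu\boldsymbol\beta_\mu+\sum_j\frac{\mathbf b_j}{\Theta_j}\,\ell^{-1}G\,u\cdot\nabla\chi .\tag{24}
$$

By (6), $|\mathbf h|\le C[u]^2$. Its average $\mathbf V=\langle\mathbf h\rangle$ is the drift velocity, and by (19) its time integral deviates from $\mathbf Vt$ with a variance of at most $C(1+t)$.

The total differentials in (14) and (23) contribute bounded variances, and the noise term in (14) a variance $O(t)$. Finally, by (8) and (21), replacing $\partial_wG$ by $A^*(y)$ in (23) changes the noise term by a martingale of variance $O(t)$. Altogether,

$$
\mathbf q_t-\mathbf q_0=\mathbf Vt+\sum_j\frac{\mathbf b_j}{\Theta_j}N^j_t+\boldsymbol\Xi_t,\qquad dN^j=\sqrt2\,\chi A^*(y)\cdot dW,\qquad\langle\boldsymbol\Xi_t^2\rangle\le C(1+t),\tag{25}
$$

where $N^j$ changes only while the particle is in tube $j$.

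**6**. It remains to average $E_t=\exp(i\sum_j\alpha_jN^j_t)$, where $\alpha_j=\mathbf k\cdot\mathbf b_j/\Theta_j$. We assume for the moment that $t\ge1$ and $|\mathbf k|\sqrt t\le1$, and put

$$
\epsilon_j=\alpha_j\tanh\Lambda\alpha_j,\qquad\epsilon=\sum_j\epsilon_j,\qquad\Psi=\sum_jn_j\Theta_j\epsilon_j .
$$

Then $c\alpha_j^2\le\epsilon_j\le\min(|\alpha_j|,\Lambda\alpha_j^2)$. By (18), $c\epsilon\le\Psi\le C\epsilon$.

We use the radial profile known from the winding of a massless particle about a reflecting disk [13]. Fix a smooth function $\zeta(\rho)$, $\rho\ge1$, which equals $\ln\rho$ near $\rho=1$ and vanishes for $\rho\ge2$. With $\rho=|y|$, define

$$
U_j=\begin{cases}1/\cosh\Lambda\alpha_j,&\rho\le\delta,\\ \cosh[\alpha_j\ln(\rho/\delta)]/\cosh\Lambda\alpha_j,&\delta\le\rho\le1,\\ 1+\epsilon_j\zeta(\rho),&\rho\ge1.\end{cases}\tag{26}
$$

This function has continuous first and piecewise continuous second derivatives, so Itô's formula applies to it. It satisfies

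$$
\partial_y^2U_j=\alpha_j^2|A^*|^2U_j-\epsilon_jH,\qquad H=-1_{\rho>1}\,\partial_y^2\zeta,\qquad\int_0^\infty H\rho\,d\rho=1 .\tag{27}
$$

Green's formula on the unit disk, and the convexity of $U_j$ as a function of $\ln\rho\le0$, give

$$
\int d^2y\,\big(|\partial_yU_j|^2+\alpha_j^2|A^*|^2U_j^2+|U_j-1|\big)\le C\epsilon_j,\qquad|U_j-1|\le C\Lambda\epsilon_j .\tag{28}
$$

We also need the average of $H_j=\chi H(|y|)$ in tube $j$. The radial function $H-2\cdot1_{\rho<1}$ has zero integral over the plane. It is thus the Laplacian of a bounded radial function $Y$ which vanishes for $\rho\ge2$. The stationarity of $\chi Y(|y|)$ gives

$$
\langle H_j\rangle=2\langle\chi1_{|y|<1}\rangle-\ell^{-1}\langle Y\,u\cdot\nabla\chi\rangle .
$$

The last integrand vanishes unless $r\ge3$ and $|y|\le2$, which forces $\ell|u|\ge1$. This term is therefore at most $C\ell\langle|u|^3\rangle$. By (21), replacing the condition $|y|<1$ by $r<1$ also costs $O(\ell)$. Hence

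$$
\langle H_j\rangle=n_j\Theta_j+O(\ell).\tag{29}
$$

Since $\ell\Lambda\le1$, the function $J=\sum_j\epsilon_jH_j$ has the average $\Psi+O(\mathbf k^2)$.

Now let $\mathcal U=1+\sum_j\chi\,(U_j-1)$, and consider the bounded process $Z=E\,\mathcal U$. The vectors $A^*$ and $\partial_yU_j$ are orthogonal, so Itô's formula contains no cross term. With (2) and (27) it gives, in tube $j$,

$$
\begin{aligned}\frac{dZ}{E}={}&-J\,dt+\sqrt2\,\chi\,\big(\partial_yU_j+i\alpha_j\,\mathcal UA^*\big)\cdot dW\\&+\Big[\alpha_j^2|A^*|^2\big(\chi U_j-\chi^2\mathcal U\big)+\ell^{-1}(U_j-1)\,u\cdot\nabla\chi\Big]dt .\end{aligned}\tag{30}
$$

Outside the tubes $Z$ is constant. The square bracket again vanishes unless $r\ge3$ and $|y|\le2$. There each of $|A^*|$, $\Lambda$ and $\ell^{-1}$ is at most $|u|$, so the bracket is $O(\alpha_j^2[u]^4)$. By (21) and (28), and the same estimate where $\mathcal U\ne U_j$, the noise term has a mean square of at most $C\epsilon\,dt$. Likewise, $\langle|\mathcal U-1|\rangle\le C\epsilon$.

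To replace $J$ by its average, apply (19) with $h=J$. Because $|J|\le C\epsilon$, this yields $|\Phi|\le C\epsilon[u]^4$ and $\langle M_t^2\rangle\le C\epsilon^2t$. The quantity

$$
I(t)=\langle Z_t(1-\Phi_t)\rangle
$$

therefore equals $\langle E_t\rangle+O(\epsilon)$. By (19) and (30), its derivative is

$$
\dot I=-\langle J\rangle\langle Z\rangle+\langle(Z-E)J\rangle+\langle E\Phi J\rangle+O(\mathbf k^2)-\frac{d}{dt}\langle[Z,M]_t\rangle ,
$$

where $[Z,M]$ is the quadratic covariation. The second and third terms are $O(\epsilon^2)$. The last is $O(\epsilon^{3/2})$ by Schwarz' inequality. Thus

$$
\dot I=-\Psi I+O(\mathbf k^2+\epsilon^{3/2}),\qquad I(0)=1+O(\epsilon).\tag{31}
$$

Integrating, and using $\min(t,1/\Psi)\le\sqrt{t/\Psi}$, we obtain

$$
\big|\langle E_t\rangle-e^{-t\Psi}\big|\le C\big(\epsilon+\mathbf k^2t+\epsilon\sqrt t\big)\le C|\mathbf k|\sqrt t .
$$

The remainder $\boldsymbol\Xi_t$ in (25) changes the characteristic function by at most $|\mathbf k|\langle|\boldsymbol\Xi_t|\rangle\le C|\mathbf k|\sqrt t$. For $|\mathbf k|\sqrt t>1$ a bound of this form is trivial, so the restriction on $\mathbf k$ can be dropped.

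The same steps apply to $m=0$, that is, to Eq. (10). Then $u$ is absent, $y=x$, $G=0$, and $\Pi_s$ is the heat kernel. Equation (14) holds for the Stratonovich integral with $u^\mu u^\nu$ replaced by $g^{\mu\nu}$. Since $\chi A_a$ has no divergence, (23) holds with $A_a$ in place of $\partial_wG$, and (8) is then immediate. The terms estimated by means of $\ell|u|\ge1$ do not occur. If also $a=0$, one takes $\Lambda=\infty$, $\epsilon_j=|\alpha_j|$, and $U_j=\rho^{|\alpha_j|}$ for $\rho\le1$. Only the first bound in (28) is then needed, and it remains true.

Restoring the units, we have proved the following result. *For every crystal described in Sec. 2 there are constants $C$ and $\delta_0>0$ such that, for all masses $m\ge0$ and core radii $a\ge0$ with $\max(\ell,a)\le\delta_0$, all $\mathbf k$, and all $t\ge R^2/D$, the motion started in the unique steady state satisfies*

$$
\Big|\big\langle e^{i\mathbf k\cdot(\mathbf q_t-\mathbf q_0-\mathbf Vt)}\big\rangle-e^{-t\Psi(\mathbf k)}\Big|\le C\,|\mathbf k|\sqrt{Dt},\tag{32}
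$$

$$
\Psi(\mathbf k)=D\sum_jn_j\,(\mathbf k\cdot\mathbf b_j)\tanh\frac{\Lambda\,\mathbf k\cdot\mathbf b_j}{\Theta_j},\qquad\Lambda=\ln\frac{R}{\max(\ell,a)} .\tag{33}
$$

The length $\sqrt{Dt}$ in (32) cannot be replaced by one of smaller order. Already in a perfect crystal, where $\Psi=0$, the left-hand side is of order one at $|\mathbf k|\sqrt{Dt}=1$.

The variance follows from the same formulas when $\delta>0$. The stationarity of $\chi(U_j-1)$ gives

$$
\alpha_j^2\langle\chi|A^*|^2U_j\rangle=\epsilon_j\langle H_j\rangle+O(\alpha_j^2).
$$

Divide by $\alpha_j^2$ and let $\alpha_j\to0$. Replacing $\chi$ by $\chi^2$ costs $O(1)$, as in (30), so (29) yields $\langle\chi^2|A^*|^2\rangle=\Lambda n_j\Theta_j+O(1)$. The $N^j$ are mutually orthogonal. For a unit vector $\mathbf e$ and $t\ge R^2/D$, Eq. (25) therefore gives

$$
{\rm Var}\big[\mathbf e\cdot(\mathbf q_t-\mathbf q_0)\big]=2Dt\Big[\Lambda\sum_j\frac{n_j(\mathbf e\cdot\mathbf b_j)^2}{\Theta_j}+O(\sqrt\Lambda)\Big].\tag{34}
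$$

**7**. On scales large compared with $\sqrt{Dt}$, transport through the crystal is thus described by the equation

$$
\begin{gathered}\partial_t\mathcal P+\mathbf V\cdot\partial_{\mathbf q}\mathcal P=D\sum_jn_j\Theta_j\;{\rm p.v.}\!\int d\theta\,\nu(\theta)\Big[\mathcal P\Big(\mathbf q-\frac{\theta\,\mathbf b_j}{\Theta_j}\Big)-\mathcal P(\mathbf q)\Big],\\ \nu(\theta)=\frac{\pi}{4\Lambda^2}\,\frac{\cosh(\pi\theta/2\Lambda)}{\sinh^2(\pi\theta/2\Lambda)} .\end{gathered}\tag{35}
$$

Indeed, $\nu=\Lambda^{-1}\sum_{n\ge0}\mu_ne^{-\mu_n|\theta|}$ with $\mu_n=(n+\frac12)\pi/\Lambda$. The partial fraction series of $\tanh$ then gives $\int(1-\cos\alpha\theta)\,\nu\,d\theta=\alpha\tanh\Lambda\alpha$. The jumps represent close approaches to a line, during which the particle winds through a large angle $\theta$. Their Cauchy tail $1/\pi\theta^2$ is cut off exponentially at $\theta\sim\Lambda$.

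Let $t$ and $\Lambda$ tend to infinity, again with $R=D=1$, and divide $\mathbf q_t-\mathbf q_0-\mathbf Vt$ by the scale listed below. In each case the error in (32) vanishes, and the characteristic function is $e^{-\Psi_*}+o(1)$, where

$$
\begin{array}{lll}
t/\Lambda\to0:&\text{scale } t,&\Psi_*=\sum_jn_j|\mathbf k\cdot\mathbf b_j|;\\[3pt]
t/\Lambda\to s:&\text{scale }\Lambda,&\Psi_*=s\sum_jn_j\,\mathbf k\cdot\mathbf b_j\tanh(\mathbf k\cdot\mathbf b_j/\Theta_j);\\[3pt]
t/\Lambda\to\infty:&\text{scale }\sqrt{t\Lambda},&\Psi_*=\sum_jn_j(\mathbf k\cdot\mathbf b_j)^2/\Theta_j .
\end{array}\tag{36}
$$

The first law is of Cauchy type and the last is Gaussian. At given $n_j$, the curvature carried by the lines drops out of the first law but enters the other two.

To identify the coefficients, note that a nonnegative normalized stationary solution of the Fokker-Planck equation away from the axes is the steady state. By the maximum principle it dominates its own time evolution, and no probability is lost on the axes.

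Suppose first that $f_\mu/k_BT-2S_\mu=-\partial_\mu\mathcal V$ with a periodic $\mathcal V$. The torsion of (11) has no trace, so $\mathcal V$ has a constant value $\mathcal V_j$ in tube $j$. The phase-space divergence of $u\cdot\nabla$ is $2S_\mu u^\mu$, and therefore $e^{-\mathcal V-u^2/2}$ is stationary. In this case, for every mass,

$$
\mathbf V=0,\qquad n_j=\frac{L_je^{-\mathcal V_j}}{\int_{\rm cell}e^{-\mathcal V}\sqrt g\,d^3q}.\tag{37}
$$

For constant $\mathcal V$, $n_j$ is simply the line length per unit volume.

In the general case, $n_j$ and $\mathbf V$ tend to their overdamped values as $m\to0$ at fixed $a$. By (16), any weak limit of the steady position distributions is a stationary solution of (10) away from the axes, and by (21) it has no mass on them. It is thus the overdamped steady state, which proves the convergence of $n_j$. On the support of $\nabla\chi$, Eq. (4) gives $G/\ell=u_\perp\cdot A+O(\ell[u]^2)$. Since $A\cdot\nabla\chi=0$, averaging (15) turns (24) into

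$$
\mathbf V=\langle\nabla^\mu\boldsymbol\beta_\mu+F^\mu\boldsymbol\beta_\mu\rangle+O(\ell),
$$

and this converges as well.

We can now state exactly when the mass may be omitted. Take ideal lines, $a=0$, with at least one $\mathbf b_j\ne0$, and compare (32) at the wave vector $\mathbf k/t$ for $m>0$ and for $m=0$. *As $m\to0$ and $t\to\infty$, the distribution of $(\mathbf q_t-\mathbf q_0)/t$ converges to the Cauchy law predicted by the overdamped equation (10) if and only if*

$$
t/\ln(1/m)\to0 .\tag{38}
$$

The limits of small mass and long time therefore do not commute. Equation (10) predicts a width proportional to $t$ forever, while by (34) the width is at most of order $\sqrt{t\ln(1/m)}$ for every small positive mass.

An independent check is provided by parallel ideal screw dislocations at points $x_j$, with $\sum_jb_j=0$ in a planar cell of area $\mathcal S$. Here $dx^3=dq^3-\mathcal A\cdot dx$, where $\mathcal A$ is periodic, has zero mean and no divergence, and ${\rm curl}\,\mathcal A=\sum_jb_j\delta^{(2)}(x-x_j)$. The transverse motion is free and uniformly distributed, so different Fourier modes of $\mathcal A$ give uncorrelated displacements. Each mode is perpendicular to its wave vector $K$. It thus couples to a velocity component which is independent of $K\cdot x$, and contributes

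$$
|\mathcal A_K|^2\,\frac{k_BT}{m}\,e^{-s}\,e^{-K^2\ell^2(s-1+e^{-s})},\qquad s=\gamma t/m,
$$

to the autocorrelation of $\dot q^3$. Integration over time gives the diffusion constant along the lines for arbitrary mass:

$$
\frac{D_\parallel}{D}=1+\sum_{K\ne0}\frac{\big|\sum_jb_je^{-iK\cdot x_j}\big|^2}{\mathcal S^2K^2}\int_0^\infty ds\;e^{-s-K^2\ell^2(s-1+e^{-s})}.\tag{39}
$$

The integral decreases like $1/(|K|\ell)$, so the sum converges for $m>0$. For small $\ell$ it equals $\Lambda\sum_jb_j^2/(2\pi\mathcal S)+O(1)$. This reproduces (34) with $n_j=1/\mathcal S$ and $\Theta_j=2\pi$.

The assumptions restrict the use of these results. The defects are arranged periodically, and the tubes around the singular lines are force-free and have exactly the geometry (11). Edge dislocations enter only as smooth torsion outside the tubes or as pairs of disclinations. We have not computed the constant in (32). As (39) shows, the lines dominate ordinary diffusion only when $\Lambda\sum_jn_j\mathbf b_j^2/\Theta_j$ is large, and for dilute dislocations they give a small correction. Like Eq. (9) itself, the theory ignores the dependence of hopping rates on strain.

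Finally, for a single line the leading term of (34) agrees with the winding variance found by Geng and Iyer [8] for a massless particle in a reflecting annulus, if the inner radius is replaced by $\max(\ell,a)$. A logarithm of the same origin appears in the winding variance of Ref. [9].
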